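\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{{\oplus}}
\newcommand{\m}{{\ominus}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\var}{var}

\title{The Schonmann projection is a regular $g$-measure\\
and is almost Gibbsian at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schonmann projection is the restriction to a line of the plus phase of
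the planar Ising model. Bethuelsen and Conache proved that it is an almost
surely regular $g$-measure. Van Enter and Shlosman proved that it is a
regular $g$-measure at sufficiently low temperature. We prove regularity at
every temperature. Below the critical temperature, the law of the entire
future depends continuously on the past in total variation, with a uniform
polynomial modulus, and the process is exponentially $\phi$-mixing. We also
settle the two-sided problem: in every dimension and at every temperature,
the restriction of the plus phase to a coordinate hyperplane is almost
Gibbsian.
\end{abstract}

\section{Introduction}

Let $\mu$ be the plus phase of the nearest-neighbour Ising model on $\Z^d$,
$d\ge2$, at inverse temperature $\beta>0$ and zero field. Let $\nu$ be its
marginal on $\LL=\Z^{d-1}\times\{0\}$. For $d=2$ we identify $\LL$ with $\Z$,
and $\nu$ is the \emph{Schonmann projection}. It is not a Gibbs measure when
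$\beta>\beta_c$ \cite{Sch,FP}. We study two other continuity properties,
defined as in \cite{BC}.

\begin{itemize}
\item For $d=2$, $\nu$ is a \emph{regular $g$-measure} if the conditional law
of $\sigma_0$ given $(\sigma_i)_{i<0}$ has a version $g$ that is strictly
positive and everywhere continuous. Continuity means $\var_n g\to0$, where
$\var_n g$ is the supremum of $|g(+|\xi)-g(+|\xi')|$ over pasts $\xi,\xi'$
that agree on $[-n,-1]$.
\item $\nu$ is \emph{almost Gibbsian} if the conditional law of $\sigma_0$
given all other spins of $\LL$ has a strictly positive version that is
continuous at $\nu$-almost every configuration.
\end{itemize}

\paragraph{Previous results.}
For $d=2$ and $\beta\ge\beta_c$, Bethuelsen and Conache
\cite[Theorem 3.3]{BC} proved that $\nu$ is the unique measure consistent with
a $g$-function that is continuous \emph{almost everywhere}. For
$\beta>\beta_c$ they also proved $\phi$-mixing, without a rate.

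Van Enter and Shlosman \cite{vES} proved that $\nu$ is a regular $g$-measure
for \emph{sufficiently large} $\beta$. In that regime they also give algebraic
estimates on the dependence on the past, and an exponential estimate on the
influence of a frozen half-line on distant spins. Their proof uses cluster
expansions, and they expect the result to hold for all $\beta>\beta_c$.

For two-sided conditioning, $\nu$ is known to be weakly Gibbsian at low
temperature \cite{DS,MRV}. The stronger almost Gibbsian property was
conjectured in \cite[Section 6.4]{MRV} and is stated as open in \cite{BC}. I
know of no later solution.

\paragraph{New results.}
Put $B_R=[-R,R]^d$. For $S\subset\Z^d$ and $\xi\in\{\pm1\}^S$, consider the
Ising measure in $B_R$ with plus boundary condition and with the spins of
$S\cap B_R$ frozen to $\xi$. It decreases stochastically to a limit $\mu^\xi$
as $R\to\infty$. For $d=2$ and a past $\xi\in\{\pm1\}^{\Z_{<0}}$, let $P^\xi$
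be the law of $(\sigma_i)_{i\ge0}$ under $\mu^\xi$, and put
$g(a|\xi)=P^\xi(\sigma_0=a)$.

\begin{main}\label{A}
Let $d=2$ and $\beta>\beta_c$. There are $C,c,\alpha>0$ such that for all
$n\ge1$:
\begin{enumerate}
\item[(i)] if $\xi$ and $\xi'$ agree on $[-n,-1]$, then
$\|P^\xi-P^{\xi'}\|_{\rm TV}\le Cn^{-\alpha}$;
\item[(ii)] for all $\xi,\xi'$ and every event $B$ depending only on
$(\sigma_i)_{i\ge n}$, $|P^\xi(B)-P^{\xi'}(B)|\le Ce^{-cn}$.
\end{enumerate}
Moreover, $P^\xi$ is a version of the $\nu$-conditional law of the future given
the past. Thus $\nu$ is a regular $g$-measure with $\var_n g\le Cn^{-\alpha}$,
and it is exponentially $\phi$-mixing. It is the unique stationary measure
consistent with $g$. It can be sampled exactly by coupling from the past, with
a coding radius that has exponential tails.
\end{main}

\begin{main}\label{B}
For every $d\ge2$ and every $\beta>0$, the measure $\nu$ is almost Gibbsian.
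\end{main}

The remaining temperatures in the one-sided problem are covered by a direct
consequence of an inequality of Ding, Song and Sun \cite{DSS}. We record it
because the critical case was left open in \cite{BC}.

\begin{mainprop}\label{C}
For $d=2$ and $\beta\le\beta_c$, the measure $\nu$ is a Gibbs measure and a
regular $g$-measure, with $\var_n g\le Cn^{-1/8}$.
\end{mainprop}

For $\beta>\beta_c$ the variations are not summable
\cite[Proposition 3.2]{BC}. So the decay in Theorem \ref{A}(i) cannot be faster
than polynomial, and necessarily $\alpha\le1$. We do not determine the optimal
exponent.

Sections \ref{s:weights}--\ref{s:A} prove Theorem \ref{A}. The difficulty is
that an arbitrary past may attract or repel an interface. Lemma \ref{l:step}
gives estimates of renewal type that hold for every past. Section
\ref{s:memory} combines them with an exact Pfaffian recursion. Section
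\ref{s:B} proves Theorem \ref{B} and Proposition \ref{C}. The proof of Theorem
\ref{B} is independent of the other sections.

We use freely the FKG and GHS inequalities, monotonicity in the boundary
condition, and finite energy; see \cite{FV}. Constants $c,C>0$ may change from
line to line and depend only on $\beta$ and $d$. We write $f\asymp h$ for
$ch\le f\le Ch$.

\section{Half-plane weights}\label{s:weights}

In Sections \ref{s:weights}--\ref{s:A}, $d=2$ and $\beta>\beta_c$.

A \emph{word} $w$ is a finite sequence of letters $\p,\m$, which stand for the
spins $+1,-1$. Its length is $|w|$, its spin flip is $\bar w$, and
juxtaposition denotes concatenation. We place $w$ on consecutive sites of the
axis, by default $1,\dots,|w|$, and extend it by $\p$. Let
$\partial w=\{i\in\Z:w_i\ne w_{i+1}\}$. Let $\langle\cdot\rangle_w$ be the plus
state in $\Z\times\Z_{>0}$ with this boundary condition on the axis. Define
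\[
\Psi(w)=\Big\langle\prod_{i:\,w_i=\m}e^{-2\beta\sigma_{(i,1)}}
\Big\rangle_{\emptyset},\qquad k(r)=\Psi(\m^r).
\]
Thus $\Psi(w)$ is the limiting ratio of the half-plane partition functions with
boundary conditions $w$ and all plus. It is invariant under translation, under
reversal, and under adding $\p$ at either end.

Changing the letters in a set $I$ from $\p$ to $\m$ multiplies $\Psi(w)$ by
$\langle\prod_{i\in I}e^{-2\beta\sigma_{(i,1)}}\rangle_w$. This is the
expectation of a decreasing function, so:
\begin{equation}\label{mono}
\text{this factor is a nonincreasing function of the letters outside $I$.}
\end{equation}
For $|I|=1$ the factor lies in $[e^{-2\beta},e^{2\beta}]$.

We recall Kramers--Wannier duality. Let $\GG$ be the graph of edges dual to the
edges meeting $[-R,R]\times[1,R]$. Label its bottom vertex
$(i+\frac12,\frac12)$ by $i$. Spin configurations with boundary condition $w$,
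and plus elsewhere, correspond to their contour sets $\Gamma$. These are the
edge sets of $\GG$ whose set of odd vertices is $\partial w$, and they have
weight $e^{-2\beta|\Gamma|}$. By the high-temperature expansion,
\[
\Psi(w)=\lim_{R\to\infty}\langle\sigma^*_{\partial w}\rangle_{\GG},
\qquad \sigma^*_A=\prod_{i\in A}\sigma^*_i,
\]
where $\sigma^*$ is the free Ising model on $\GG$ with
$\tanh\beta^*=e^{-2\beta}$. Note that $\beta^*<\beta_c$.

We use three classical results.
\begin{enumerate}
\item[(F1)] The boundary two-point function of the free half-plane model at
$\beta^*<\beta_c$ satisfies $k(r)\asymp(1+r)^{-3/2}e^{-\tau r}$ for some
$\tau>0$ (\cite[Chapter VII]{MW}; see also \cite[Section 2]{GG}).
\item[(F2)] For bottom vertices $x_1\le\dots\le x_{2n}$, the correlation
$\langle\sigma^*_{x_1}\cdots\sigma^*_{x_{2n}}\rangle$ is the Pfaffian of
$(\langle\sigma^*_{x_i}\sigma^*_{x_j}\rangle)_{i<j}$
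(\cite{GBK}; \cite[Theorem 1.1]{ADTW}). A repeated pair of points cancels on
both sides.
\item[(F3)] $\Cov_\mu(\sigma_i,\sigma_j)\le Ce^{-c|i-j|}$ for $i,j$ on the axis
\cite{MW,CCS}.
\end{enumerate}

Put $\kappa(r)=e^{\tau r}k(r)\asymp(1+r)^{-3/2}$. By \eqref{mono}, the ratio
$\kappa(r+1)/\kappa(r)$ is nondecreasing, and by (F1) its limit is $1$. So
$\kappa$ is log-convex and nonincreasing, with $\kappa(0)=1$. Define
\[
X(v,w)=\frac{\Psi(vw)}{\Psi(v)\Psi(w)}.
\]
By \eqref{mono}, $X$ is nonincreasing in each letter. Hence $X(v,\m^y)$ is
nondecreasing in $y$, and
\begin{equation}\label{X}
1\le X(v,w)\le\frac{\kappa(|v|+|w|)}{\kappa(|v|)\kappa(|w|)}
\le\min\Big\{\frac1{\kappa(|v|)},\frac1{\kappa(|w|)}\Big\}.
\end{equation}
In particular,
\begin{equation}\label{oneletter}
\Psi(v\m)\le e^{-\tau}\Psi(v).
\end{equation}

The next estimate is uniform in the word. Its proof combines random currents
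\cite{Aiz} with planarity, in the spirit of \cite{ADTW}.

\begin{lemma}\label{l:step}
For every word $w$ and every $y\ge0$,
\[
(1-e^{-2\tau})^2\le D(w,y):=
\frac{\Psi(w\p\m^y)\Psi(\bar w)-\Psi(w\m^{y+1})\Psi(\bar w\m)}
{\Psi(w)\Psi(\bar w)\,k(y)}\le1 .
\]
\end{lemma}

\begin{proof}
Put $t=|w|$, $x=t+1+y$, $S=\partial w$ and $A=\partial\bar w$. Then
$S,A\subset[0,t]$ and $S\sd A=\{0\}\sd\{t\}$. We work in a large finite $\GG$,
where the numerator of $D$ becomes
\begin{equation}\label{num}
\langle\sigma^*_S\sigma^*_{t+1}\sigma^*_x\rangle\langle\sigma^*_A\rangle
-\langle\sigma^*_S\sigma^*_t\sigma^*_x\rangle
 \langle\sigma^*_A\sigma^*_t\sigma^*_{t+1}\rangle .
\end{equation}
Expand each product as a sum over pairs of currents $(n_1,n_2)$ with the
indicated sources. Connections will refer to $n_1+n_2$. The switching lemma
\cite{Aiz} says that the weight of $\{t\leftrightarrow t+1\}$ is unchanged if
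both source sets are replaced by their symmetric differences with $\{t,t+1\}$.
So the contributions of this event to \eqref{num} cancel.

Suppose that $t\not\leftrightarrow t+1$, and let $\cC$ be the cluster of $t+1$.
In both sums, $n_1+n_2$ has sources $\{0\}\sd\{t\}\sd\{t+1\}\sd\{x\}$, so these
four points are connected in pairs. A path from $0$ to $t+1$ would meet a path
from $t$ to $x$. The only possibility is therefore $0\leftrightarrow t$ and
$t+1\leftrightarrow x$. By planarity, the path from $0$ to $t$ prevents $\cC$
from containing any bottom vertex in $[0,t]$.

In the second sum, $\cC$ would then contain exactly one source of $n_2$, which
is impossible. In the first sum, condition on $\cC$ and sum over the currents
outside it. This shows that the finite-volume version of $D$ equals
\[
D_\GG(w,y)=\mathbf E\big[\one_{\{\cC\cap[0,t]=\emptyset\}}\,
\varphi_\cC(w)\varphi_\cC(\bar w)\big],\qquad
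\varphi_\cC(v)=
\frac{\langle\sigma^*_{\partial v}\rangle_{\GG\setminus\cC}}
{\langle\sigma^*_{\partial v}\rangle_{\GG}}.
\]
Here $\mathbf E$ is the normalised law of two independent currents with sources
$\{t+1\}\sd\{x\}$ and $\emptyset$. It does not depend on the letters of $w$.

Fix $\cC$ disjoint from $[0,t]$, and let $|v|=t$. By duality, $\varphi_\cC(v)$
is the probability that the contours avoid $\cC$ under boundary condition $v$,
divided by the same probability under the plus boundary condition. Consider the
primal edges dual to the edges of $\GG$ incident to $\cC$. They form a
connected graph. It contains the plus site $(t+1,0)$ and none of
$(1,0),\dots,(t,0)$. The contours avoid $\cC$ exactly when all spins of this
graph are plus, which is an increasing event. Hence
\[
\varphi_\cC(\m^t)\le\varphi_\cC(v)\le\varphi_\cC(\p^t)=1 .
\]
By Jensen's inequality,
\[
1\ge D_\GG(w,y)\ge
\mathbf E\big[\one_{\{\cC\cap[0,t]=\emptyset\}}\varphi_\cC(\m^t)^2\big]
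\ge D_\GG(\p^t,y)^2 .
\]
Let $R\to\infty$, and note that
$D(\p^t,y)=1-\frac{k(y+1)k(t+1)}{k(y)k(t)}\ge1-e^{-2\tau}$.
\end{proof}

\section{Loss of memory across an arbitrary word}\label{s:memory}

Define
\[
\Delta(w)=\lim_{y\to\infty}\frac{\Psi(\m w\m^y)}{\Psi(w\m^y)}
-\frac{\Psi(\m w)}{\Psi(w)} .
\]
The limit is nondecreasing by \eqref{mono}, so $\Delta(w)\ge0$. This quantity
measures the largest influence that can pass from one end of $w$ to the other.

\begin{prop}\label{p:memory}
There is $\alpha>0$ such that every word $w$ satisfies
\[
\Delta(w)\le C(1+|w|)^{-2\alpha}\qquad\text{and}\qquad
\Delta(w)\le Y(w):=e^{-\tau|w|}\,\frac{\Psi(\bar w)}{\Psi(w)} .
\]
\end{prop}

Throughout this section fix an infinite sequence $\omega_1\omega_2\cdots$, and
write $w_t=\omega_1\cdots\omega_t$ for its prefix of length $t$. Call $t\ge0$ a
\emph{plus step} if $\omega_{t+1}=\p$, and a \emph{minus step} otherwise. No
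constant depends on $\omega$.

\subsection{Renewal estimates}

For $x\ge t$ put
\[
U_t(x)=e^{\tau x}\frac{\Psi(w_t\m^{x-t})}{\Psi(\bar w_t)},\qquad
u_t=U_t(t),\qquad m_t=\lim_{x\to\infty}\frac{U_t(x)}{\kappa(x)} .
\]
Since $U_t(t+y)=u_t\kappa(y)X(w_t,\m^y)$, the limit exists. By \eqref{X},
\begin{equation}\label{basic}
u_t\le m_t,\qquad u_t\kappa(y)\le U_t(t+y)\le u_t .
\end{equation}
Also $U_0=\kappa$ and $u_0=m_0=1$.

Let $x\ge t+1$. At a minus step, $U_{t+1}(x)=U_t(x)$. At a plus step, with
$y=x-t-1$, Lemma \ref{l:step} gives
\[
U_{t+1}(x)-U_t(x)
=e^\tau\frac{\Psi(\bar w_t)}{\Psi(\bar w_t\m)}\,D(w_t,y)\,u_t\kappa(y)
\asymp u_t\kappa(y),
\]
and so $m_{t+1}-m_t\asymp u_t$. Thus $m_t$ is nondecreasing, and for every $t$,
\begin{equation}\label{incr}
0\le U_{t+1}(x)-U_t(x)\le C(m_{t+1}-m_t)\kappa(x-t-1),\qquad
m_t\le C\sum_{s\le t}u_s .
\end{equation}
It follows that
$U_t(t+y)\le\kappa(t+y)+C\sum_{s<t}(m_{s+1}-m_s)\kappa(t+y-s-1)$. Summing over
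$t$ and using (F1), we get
\begin{equation}\label{sumU}
\sum_{t\le T}U_t(t+y)\le Cm_T(1+y)^{-1/2}.
\end{equation}
Finally, $u_t\ge U_s(t)$ for $s\le t$. With \eqref{basic} and
\eqref{oneletter}, respectively, we obtain
\begin{equation}\label{growth}
u_t\ge u_s\kappa(t-s)\quad(s\le t),\qquad
u_{t+1}\ge e^{2\tau}u_t\quad\text{at a plus step.}
\end{equation}

\subsection{An exact recursion}

For $x\ge t$ put
\[
V_t(x)=e^{\tau x}\frac{\Psi(\m w_t\m^{x-t})}{\Psi(\bar w_t)},\qquad
r_t=\frac{\Psi(\m w_t)}{\Psi(w_t)},\qquad W_t(x)=V_t(x)-r_tU_t(x).
\]
By \eqref{mono}, $W_t\ge0$. Also $W_t(t)=0$. Define
\[
h_t=W_t(t+1),\qquad \delta_t=\frac{h_t}{U_t(t+1)},\qquad
G_t=\lim_{x\to\infty}\frac{W_t(x)}{\kappa(x)}=m_t\Delta(w_t).
\]
We have $r_{t+1}=r_t+\delta_t$ at a minus step and $r_{t+1}=r_t$ at a plus
step. So $r_t$ is nondecreasing, and $0\le r_t\le1$ by \eqref{oneletter}.

\begin{lemma}\label{l:rec}
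Let $v_t$ be whichever of $w_{t+1}$ and $\bar w_{t+1}$ ends in $\m$. For
$x=t+1+y$ with $y\ge0$,
\[
q_t(x):=W_t(x)-W_{t+1}(x)=h_t\,\kappa(y)\,X(v_t,\m^y).
\]
\end{lemma}

\begin{proof}
At a minus step neither $U$ nor $V$ changes. Therefore
\begin{equation}\label{qminus}
q_t(x)=(r_{t+1}-r_t)U_t(x)=h_t\,U_t(x)/U_t(t+1),
\end{equation}
which is the claim.

At a plus step, put $A=\partial\bar w_t$ and
$K(i,j)=\langle\sigma^*_A\sigma^*_i\sigma^*_j\rangle/\langle\sigma^*_A\rangle$,
in infinite volume. Then $U_t(x)=e^{\tau x}K(0,x)$ and
$V_t(x)=e^{\tau x}K(-1,x)$. For $a\in\{-1,0\}$, (F2) and the Schur complement
formula for Pfaffians give
\[
\frac{\langle\sigma^*_A\sigma^*_a\sigma^*_t\sigma^*_{t+1}\sigma^*_x\rangle}
{\langle\sigma^*_A\rangle}
=K(a,t)K(t+1,x)-K(a,t+1)K(t,x)+K(a,x)K(t,t+1).
\]
There is no further sign, because $A$ is a block of even size in the ordered
list $a,A,t,t+1,x$. Multiplied by $e^{\tau x}/K(t,t+1)$, the left side is
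$U_{t+1}(x)$ for $a=0$ and $V_{t+1}(x)$ for $a=-1$. Subtract $r_t$ times the
first identity from the second. Since $W_t(t)=0$ and $r_{t+1}=r_t$, this gives
\[
W_{t+1}(x)=W_t(x)-h_t\,e^{\tau y}\frac{K(t,x)}{K(t,t+1)} .
\]
The last fraction is $\Psi(v_t\m^y)/\Psi(v_t)$.
\end{proof}

Let $b_t=\lim_yX(v_t,\m^y)$, a nondecreasing limit. Lemma \ref{l:rec} gives
\begin{equation}\label{qbound}
G_t-G_{t+1}=h_tb_t\ge0,\qquad
0\le q_t(x)\le(G_t-G_{t+1})\,\kappa(x-t-1).
\end{equation}
Moreover $W_0(x)=e^{-\tau}\kappa(x+1)-k(1)\kappa(x)\le\kappa(x)$. Since
$W_t\le W_0$ and $W_n(n)=0$,
\begin{equation}\label{total}
G_t\le G_0\le1,\qquad h_t\le\kappa(t+1),\qquad W_0(n)=\sum_{t<n}q_t(n).
\end{equation}
In particular $\Delta(w_t)=G_t/m_t\le1/u_t=Y(w_t)$. This proves the second
bound of Proposition \ref{p:memory}.

For the first bound we show that either $m_t$ grows polynomially or $G_t$
decays polynomially. We will use the last identity in \eqref{total} at a point
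$n$ where the terms with $t$ close to $n$ are small.

\subsection{Choice of the endpoint}

\begin{lemma}\label{l:near}
There is $\varepsilon\in(0,1)$ with the following property. If
$m_{4N}\le N^{1/4}$, then some $n\in[2N,3N)$ satisfies
\[
\sum_{t=N}^{n-1}q_t(n)\le
C\kappa(n)\big[m_{4N}(r_{4N}-r_N)+N^{-\varepsilon}\big].
\]
\end{lemma}

\begin{proof}
The left side is at most $W_0(n)\le\kappa(n)$, so we may assume that $N$ is
large. Write it as $F^-(n)+F^+(n)$, separating minus steps from plus steps. Put
$\rho=r_{4N}-r_N$. All sums over $n$ below are within $[2N,3N)$.

\smallskip\noindent\emph{Minus steps.}
Group the terms according to $2^i\le n-t<2^{i+1}$. By \eqref{qminus} and the
monotonicity of $U_t(n)$ in $t$,
\[
F^-(n)\le\sum_{i:\,2^i\le2N}a_i(n)\,U_{n-2^i}(n),\qquad
a_i(n)=r_n-r_{\max\{N,\,n-2^{i+1}\}} .
\]
We have $\sum_na_i(n)\le2^{i+1}\rho$. By \eqref{sumU},
$\sum_nU_{n-2^i}(n)\le Cm_{4N}2^{-i/2}$. Subadditivity of the square root and
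the Cauchy--Schwarz inequality give
\begin{equation}\label{Fminus}
\sum_n\sqrt{F^-(n)}\le C\sqrt{m_{4N}\rho}\sum_{i:\,2^i\le2N}2^{i/4}
\le CN^{1/4}\sqrt{m_{4N}\rho}.
\end{equation}

\smallskip\noindent\emph{Plus steps.}
We need four estimates.

(a) \emph{At a plus step $t<3N$, $b_t\le C(\log N)^{5/2}$.}
Let $\bar u_s,\bar m_s$ be the quantities of the flipped sequence, so that
$\bar u_s=e^{2\tau s}/u_s$. By \eqref{incr},
\[
b_t=\frac{\bar m_{t+1}}{\bar u_{t+1}}
\le C\sum_{\ell=0}^{t+1}\frac{\bar u_{t+1-\ell}}{\bar u_{t+1}} .
\]
By \eqref{growth}, the $\ell$th term is at most $1/\kappa(\ell)$. It also
equals $e^{-2\tau\ell}u_{t+1}/u_{t+1-\ell}$, which is at most
$e^{-2\tau\ell}m_{4N}/\kappa(4N)\le CN^2e^{-2\tau\ell}$. Use the first bound
for $\ell\le\tau^{-1}\log N$ and the second for larger $\ell$.

(b) \emph{There is $C_0\ge e$ such that $h_t\le C_0h_{t+1}$ at every plus
step.} Write $s_i=\sigma_{(i,1)}$, and take covariances in
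$\langle\cdot\rangle_{w_t}$. By definition,
\[
\delta_t=\frac{\Cov(e^{-2\beta s_0},e^{-2\beta s_{t+1}})}
{\langle e^{-2\beta s_{t+1}}\rangle_{w_t}}\asymp\Cov(s_0,s_{t+1}).
\]
At a plus step $\langle\cdot\rangle_{w_{t+1}}=\langle\cdot\rangle_{w_t}$, so
$\delta_{t+1}\asymp\Cov(s_0,s_{t+2})$ in the same state. In this covariance we
may replace $s_{t+2}$ by its conditional expectation
$T=\tanh(\beta\sum_{z\sim(t+2,1)}\sigma_z)$. The function $T-cs_{t+1}$ is
increasing for $c=\beta/\cosh^2(4\beta)$. By FKG,
$\Cov(s_0,s_{t+2})\ge c\Cov(s_0,s_{t+1})$, so $\delta_t\le C\delta_{t+1}$.
Finally, $h_t\asymp\delta_tu_t$ by \eqref{basic}, and $u_t\le u_{t+1}$ by
\eqref{growth}.

(c) \emph{The sum of $h_t$ over minus steps $t\in[N,4N)$ is at most
$CN^{-5/8}$.} For these steps $h_t\le\min\{\kappa(N),\delta_tu_t\}$ and
$\sum\delta_t=\rho\le1$. By \eqref{sumU} with $y=0$,
\[
\sum h_t\le\sqrt{\kappa(N)}\sum\sqrt{\delta_tu_t}
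\le CN^{-3/4}\sqrt{m_{4N}}\le CN^{-5/8}.
\]

(d) Put $j=\lfloor\log N/(16\log C_0)\rfloor$. Call a maximal run of $\p$ in
$w_{4N}$ \emph{long} if its length is at least $j$. \emph{The total length $S$
of the long runs is at most $CN^{1-\varepsilon_1}$ for some
$\varepsilon_1>0$.}

Suppose there are $M$ long runs, so that $jM\le S$. Let
$\ell_0,\dots,\ell_M\ge0$ be the lengths of the complementary intervals. By
\eqref{growth},
\[
N\ge u_{4N}\ge e^{2\tau S}\prod_{i=0}^M\kappa(\ell_i).
\]
Apply $\log(1+\ell)\le\log L+\ell/L$, valid for $L\ge1$, with
$L=e^{\tau j/3}$. For large $N$, (F1) then gives
$-\log\kappa(\ell)\le\tau j+\frac32\ell e^{-\tau j/3}$ for all $\ell\ge0$.
Hence
\[
\log N\ge2\tau S-\tau j(M+1)-6Ne^{-\tau j/3}
\ge\tau S-\tau j-6Ne^{-\tau j/3},
\]
which proves (d).

Now sum $h_t$ over the plus steps $t\in[N,3N)$. By \eqref{total} and (d), steps
in long runs contribute at most $S\kappa(N)\le CN^{-1/2-\varepsilon_1}$. Every
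other plus step is followed within $j$ steps by a minus step in $[N,4N)$. By
(b) and (c), these contribute at most $CjC_0^jN^{-5/8}\le CN^{-9/16}\log N$.

Since $q_t(n)\le h_tb_t\kappa(n-t-1)$ and $\kappa$ is summable, (a) yields
$\sum_nF^+(n)\le CN^{-1/2-\varepsilon}$ for some $\varepsilon\in(0,1)$. Thus
$\sum_n\sqrt{F^+(n)}\le CN^{1/4-\varepsilon/2}$. Together with \eqref{Fminus},
this shows that one of the $N$ values of $n$ satisfies
\[
\sqrt{F^-(n)}+\sqrt{F^+(n)}\le
CN^{-3/4}\big(\sqrt{m_{4N}\rho}+N^{-\varepsilon/2}\big).
\]
Square this and use $\kappa(n)\asymp N^{-3/2}$.
\end{proof}

\subsection{End of the proof of Proposition \ref{p:memory}}

Put $H_N=N^{-1}\sum_{t<N}G_t$. This is nonincreasing in $N$, and
$G_N\le H_N\le1$. We claim that there is $\theta<1$ such that
\begin{equation}\label{contract}
m_{4N}\le\min\{2m_N,N^{1/4}\}\quad\Longrightarrow\quad
H_{8N}\le\theta H_N+N^{-\varepsilon}.
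\end{equation}
Take $n$ from Lemma \ref{l:near}. For $0\le s\le N$, log-convexity and (F1)
give
\[
\frac{\kappa(n-s)}{\kappa(n)}\le
\Big(\frac{\kappa(n-N)}{\kappa(n)}\Big)^{s/N}\le1+\frac{Cs}N .
\]
Also $\kappa(n+1)/\kappa(n)\ge\kappa(n)/\kappa(n-1)\ge1-C/N$, so
$W_0(n)/\kappa(n)\ge G_0-C/N$. Divide the last identity in \eqref{total} by
$\kappa(n)$. Use \eqref{qbound} for $t<N$ and Lemma \ref{l:near} for $t\ge N$:
\[
G_0-\frac CN\le\sum_{t<N}(G_t-G_{t+1})\Big(1+\frac{C(t+1)}N\Big)
+Cm_N(r_{4N}-r_N)+CN^{-\varepsilon}.
\]
The sum equals $G_0-G_N+C(H_N-G_N)$. At a minus step, \eqref{qminus} gives
$G_t-G_{t+1}=m_t(r_{t+1}-r_t)$. At a plus step $r_t$ does not change. Hence
$m_N(r_{4N}-r_N)\le G_N-G_{4N}$, and so
\[
G_{4N}\le G_N\le C(H_N-G_{4N})+CN^{-\varepsilon}.
\]
This gives $G_{4N}\le\frac C{C+1}H_N+N^{-\varepsilon}$. Since
$H_{8N}\le\frac12(H_N+G_{4N})$, the claim \eqref{contract} follows.

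Let $t\ge8^4$, and let $I$ be the largest integer with $8^{4I}\le t$. If
$m_t\ge2^I$, then $\Delta(w_t)=G_t/m_t\le2^{-I}$.

Otherwise, consider the $2I$ scales $N=8^i$ with $2I\le i<4I$. Each satisfies
$m_{4N}<2^I\le N^{1/4}$. The intervals $[N,4N]$ are disjoint, so fewer than $I$
of these scales have $m_{4N}>2m_N$. Therefore \eqref{contract} applies at least
$I$ times, and
\[
\Delta(w_t)\le G_t\le H_{8^{4I}}\le\theta^I+\sum_{i\ge2I}8^{-\varepsilon i}.
\]
In both cases $\Delta(w_t)\le Ct^{-2\alpha}$ for some $\alpha>0$. For $t<8^4$,
use $\Delta(w_t)\le1$. \qed

\section{Proof of Theorem \ref{A}}\label{s:A}

\paragraph{Finite approximations.}
Place a word $p$ on $[-|p|,-1]$. Leave the axis sites $0,\dots,L-1$ free, and
freeze all other axis sites to plus. Let $\pi^p_L$ be the law of the $L$ free
spins in the resulting plus state. The two half-planes are independent given
the axis, so
\[
\pi_L^p(\eta)\propto\Psi(p\eta)^2e^{-2\beta|\partial(p\eta)|}.
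\]
Take $p=\xi_{-s}\cdots\xi_{-1}$, and let $L\to\infty$ and then $s\to\infty$.
Then $\pi^p_L\to P^\xi$ on cylinder events. Indeed, the expectation of an
increasing local function decreases in $L$, in $s$ and in the size of the box,
so these limits commute. It therefore suffices to prove bounds that are uniform
in $p$ and $L$.

Write $\pi=\pi_L^\emptyset$. Then
\begin{equation}\label{density}
\frac{d\pi_L^p}{d\pi}=\frac{f_p}{\pi(f_p)},\qquad
f_p(\eta)=X(p,\eta)^2\,
e^{4\beta\one\{p\text{ ends and }\eta\text{ begins with }\m\}}\ge1 .
\end{equation}
Apply \eqref{mono} and Proposition \ref{p:memory} to reversed words. For all
words $p,v$ and each letter $a$, we obtain
\begin{equation}\label{letter}
0\le\log X(p,va)-\log X(p,v)\le C\min\{(1+|v|)^{-2\alpha},\,Y(v)\}.
\end{equation}
For $a=\p$ the difference is zero. For $a=\m$ it is
$\log\frac{\Psi(pv\m)}{\Psi(pv)}-\log\frac{\Psi(v\m)}{\Psi(v)}$, and both ratios
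are at least $e^{-2\beta}$.

\paragraph{Moment bounds.}
Let $\eta^j$ be the word formed by the first $j$ letters of $\eta$, and put
$Y_j=Y(\eta^j)$. Thus $Y_0=1$. For $|v|=j$, the probability $\pi(v\eta')$ is
proportional to $\pi^\emptyset_j(v)\pi^\emptyset_{L-j}(\eta')f_v(\eta')$. By
\eqref{X}, $1\le f_v\le C(1+j)^3$. Hence
$\pi(\eta^j=v)\le C(1+j)^3\pi^\emptyset_j(v)$.

The numbers $|\partial v|$ and $|\partial\bar v|$ differ by at most $2$. By the
Cauchy--Schwarz inequality,
\[
\sum_v\pi^\emptyset_j(v)\frac{\Psi(\bar v)}{\Psi(v)}
\le e^{2\beta}\sum_v\sqrt{\pi^\emptyset_j(v)\pi^\emptyset_j(\bar v)}
\le e^{2\beta}.
\]
Define $J=1+\max\{0\le j<L:Y_j\ge e^{-\tau j/2}\}$. The last two bounds and
Markov's inequality give
\begin{equation}\label{tails}
\pi(Y_j)\le C(1+j)^3e^{-\tau j},\qquad \pi(J>j)\le Ce^{-\tau j/3}.
\end{equation}
Summing \eqref{letter} over the letters after the first $j$ gives
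\begin{equation}\label{local}
1\le\frac{X(p,\eta)}{X(p,\eta^j)}\le1+Ce^{-\tau j/2}\qquad(J\le j\le L).
\end{equation}
Take $j=J$ and use \eqref{X}. For every $p$ this yields
\begin{equation}\label{envelope}
X(p,\eta)^2\le f_p(\eta)\le CJ^3 .
\end{equation}

\paragraph{Proof of (i).}
Let $|w|=n\ge1$. The density of $\pi_L^{pw}$ with respect to $\pi_L^w$ is
proportional to $Z^2$, where
\[
Z=\frac{X(p,w\eta)}{X(p,w)}=\frac{X(pw,\eta)}{X(w,\eta)} .
\]
Add the letters of $\eta$ one at a time and apply \eqref{letter}. By the first
expression, each increment of $\log Z$ lies in $[0,Cn^{-2\alpha}]$. By the
second, the increment from $\eta^j$ to $\eta^{j+1}$ is at most $CY_j$. Hence
\[
0\le\log Z\le Cn^{-\alpha}\sum_{j<L}\sqrt{Y_j},\qquad Z^2\le CJ^3 .
\]
Use $Z^2-1\le2Z^2\log Z$, together with \eqref{density}, \eqref{envelope} and
\eqref{tails}:
\begin{align*}
\|\pi^{pw}_L-\pi^w_L\|_{\rm TV}
&\le\pi_L^w(Z^2-1)\le C\pi(J^6\log Z)\\
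&\le Cn^{-\alpha}\sum_{j<L}\sqrt{\pi(J^{12})\,\pi(Y_j)}\le Cn^{-\alpha}.
\end{align*}
Total variation is a supremum over cylinder events, so this bound passes to the
limit. The triangle inequality gives (i).

\paragraph{Proof of (ii).}
Write $\eta=\eta_0\cdots\eta_{L-1}$. Let $2\le i<L$ and
$j=\lfloor i/2\rfloor$. By \eqref{density},
\[
|\pi^p_L(\eta_i)-\pi(\eta_i)|\le|\Cov_\pi(\eta_i,f_p)| .
\]
By \eqref{tails}--\eqref{envelope},
\[
\pi\big(|f_p(\eta)-f_p(\eta^j)|\big)
\le C\pi\big(J^3e^{-\tau j/2}+J^3\one_{\{J>j\}}\big)\le Ce^{-cj}.
\]
Since $1\le f_p(\eta^j)\le Cj^3$, both functions
$Cj^3\sum_{l<j}\eta_l\pm f_p(\eta^j)$ are increasing. By FKG,
\[
|\Cov_\pi(\eta_i,f_p(\eta^j))|\le Cj^3\sum_{l<j}\Cov_\pi(\eta_i,\eta_l).
\]
The measure $\pi$ arises from $\mu$ by freezing spins to plus. By GHS this
decreases covariances, so (F3) bounds the right side by $Ce^{-ci}$.

In the limit, $|P^\xi(\sigma_i)-P^{+}(\sigma_i)|\le Ce^{-ci}$, where $P^+$
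corresponds to the all-plus past. Couple $P^\xi$ and $P^+$ monotonically. A
union bound shows that they disagree somewhere in $[n,\infty)$ with probability
at most $Ce^{-cn}$. This proves (ii).

\paragraph{The remaining assertions.}
Finite energy bounds $g$ away from $0$ and $1$. Condition $\nu$ on the word $w$
on $[-n,-1]$. The resulting law of the future lies stochastically between
$P^{\cdots\m\m w}$ and $P^{\cdots\p\p w}$. By (i) and martingale convergence,
$P^\xi$ is a version of the conditional law given the whole past. Regularity
and exponential $\phi$-mixing now follow from (i) and (ii).

Conditioning $\mu^\xi$ on $\sigma_0=a$ and shifting gives $\mu^{\xi a}$. So
$P^\xi$ is the law of the chain with kernel $g$ started from $\xi$. Under any
stationary measure consistent with $g$, the law of the future is therefore a
mixture of the $P^\xi$. By (ii) and stationarity, any two such measures agree.

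Finally, $g(+|\xi)$ is increasing in $\xi$, so monotone coupling from the past
applies (compare \cite{GT}). Drive the chains from all pasts at time $-n$ with
the same i.i.d.\ uniform variables. They all lie between the chains started
from the two constant pasts. This includes the chain started from a
$\nu$-distributed past, which has law $\nu$. By (ii), the two extreme chains
disagree at time $0$ with probability at most $Ce^{-cn}$. \qed

\section{Two-sided conditioning}\label{s:B}

Now let $d\ge2$ and $\beta>0$ be arbitrary. Write $\omega=\sigma|_\LL$ and
$e=(0,\dots,0,1)$.

\subsection{Reduction to the half-space}

We use the monotone kernels of Fern\'andez and Pfister \cite{FP}. Let
$\gamma_R^\pm(\omega)$ be the probability that $\sigma_0=+1$ in $B_R$, with
boundary condition $\pm$ and with $\omega$ frozen on
$(\LL\cap B_R)\setminus\{0\}$. Then $\gamma^+_R\downarrow\gamma^+$ and
$\gamma_R^-\uparrow\gamma^-$, and both limits are bounded away from $0$ and
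$1$. By the DLR equations,
\[
\gamma^-\le\nu(\sigma_0=+1\mid\omega_x,\ x\ne0)\le\gamma^+\qquad\nu\text{-a.s.}
\]
If $\omega'=\omega$ on $\LL\cap B_R$, then
$\gamma_R^-(\omega)\le\gamma^+(\omega')\le\gamma_R^+(\omega)$. So $\gamma^+$ is
continuous at every point where $\gamma^+=\gamma^-$. For Theorem \ref{B} it
suffices to prove this equality almost surely.

Let $m_R^\pm(\omega)$ be the mean of $\sigma_e$ in the half-box
$[-R,R]^{d-1}\times[1,R]$, with boundary condition $\omega$ on $\LL$ and $\pm$
elsewhere. Then $m_R^+\downarrow m^+$ and $m_R^-\uparrow m^-\le m^+$. In the
measure defining $\gamma_R^\pm$, the odds of $\sigma_0=-\omega_0$ against
$\sigma_0=\omega_0$ are
\[
\exp\Big(-2\beta\omega_0\sum_{y\in\LL,\,y\sim0}\omega_y\Big)
\big(\cosh2\beta-\omega_0\,m_R^\pm(\omega)\sinh2\beta\big)^2 .
\]
Theorem \ref{B} therefore follows from the next proposition.

\begin{prop}\label{p:half}
$m^+(\omega)=m^-(\omega)$ for $\nu$-almost every $\omega$.
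\end{prop}

\subsection{Proof of Proposition \ref{p:half}}

We keep the law of the lower half-space equal to that under $\mu$, and impose
minus spins far above $\LL$. We show that the resulting measure nearly
satisfies the DLR equations on $\LL$, on average. This forces the minus spins
to have no effect next to $\LL$.

Let $\cF$ be generated by the spins in $\{x_d\le0\}$. For $x\in\LL$, let
$m_x^\pm$ be the translates of $m^\pm$ that refer to the spin $\sigma_{x+e}$.

\paragraph{Step 1: the conditional magnetisation.}
We have
\begin{equation}\label{global}
\mu(\sigma_{x+e}\mid\cF)=m_x^+\quad\text{a.s.}
\end{equation}
This is a case of the known global Markov property of $\mu$, and we include the
proof. The DLR equations and monotonicity give the inequality ``$\le$''. Let
$\mu_R^+$ be the plus measure in $B_R$. Since $m_R^+$ is increasing,
\[
\mu(m^+)\le\mu(m_R^+)\le\mu_R^+(m_R^+)=\mu_R^+(\sigma_e)
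\longrightarrow\mu(\sigma_e).
\]
So the two sides of \eqref{global} have equal means, and are equal.

\paragraph{Step 2: the cost of a minus cap hardly depends on $\cF$.}
Let $E_{L,M}$ be the event that all spins in $[1,L]^{d-1}\times\{M\}$ are
minus. Its $\mu$-probability $p_L$ does not depend on $M$. Put
\[
\lambda=\sup_{L\ge1}L^{1-d}\log p_L\in(-\infty,0].
\]
Fix $\varepsilon>0$, and choose $\ell$ with
$p_\ell>e^{(\lambda-\varepsilon)\ell^{d-1}}$.

Let $\mu^\uparrow$ be the plus state in $\{x_d>0\}$ with plus boundary
condition on $\LL$. It is positively associated and invariant under horizontal
translations. Seen from height $M$, it converges locally to $\mu$ as
$M\to\infty$, because it lies between $\mu$ and the plus measure in a large
box. So we can fix $M\ge2$ with
\[
\mu^\uparrow(E_{\ell,M})\ge e^{(\lambda-\varepsilon)\ell^{d-1}}.
\]

Let $L$ be a multiple of $\ell$, and put
$\Lambda=[1,L]^{d-1}\times[1,M-1]$. Let $E\subset E_{L,M}$ be the event that
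all spins on the outer boundary of $\Lambda$, except those in $\LL$, are minus.
Tile the top of this boundary by cubes of side $\ell$. The sides contain at
most $CML^{d-2}$ sites. By monotonicity, FKG and finite energy, for large $L$
we have almost surely
\[
\mu(E\mid\cF)\ge\mu^\uparrow(E)
\ge e^{(\lambda-\varepsilon)L^{d-1}-CML^{d-2}}
\ge e^{-2\varepsilon L^{d-1}}p_L\ge e^{-2\varepsilon L^{d-1}}\mu(E).
\]
Define probability measures $P=\mu(\,\cdot\mid E)$ and
$dQ=\one_E\,\mu(E\mid\cF)^{-1}d\mu$. Then
\begin{equation}\label{QP}
Q=\mu\ \text{ on }\cF,\qquad \frac{dQ}{dP}\le e^{2\varepsilon L^{d-1}} .
\end{equation}
Under $Q$, given $\cF$, the spins in $\Lambda$ have boundary condition $\omega$
below and minus elsewhere. By monotonicity in the volume,
\begin{equation}\label{Qminus}
Q(\sigma_{x+e}\mid\cF)\le m_x^-\qquad(x\in[1,L]^{d-1}\times\{0\}).
\end{equation}

\paragraph{Step 3: $Q$ nearly satisfies the DLR equations on $\LL$.}
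Let $I$ be a parity class of $[1,L]^{d-1}\times\{0\}$ with $|I|\ge L^{d-1}/2$.
Put
\[
\zeta_x=\sigma_x-\tanh\Big(\beta\sum_{y\sim x}\sigma_y\Big),\qquad
\zeta=\sum_{x\in I}\zeta_x .
\]
The event $E$ does not involve spins in $\LL$. So under $P$, given the spins
outside $I$, the variables $\zeta_x$, $x\in I$, are independent and centred,
and each ranges over an interval of length $2$. Hoeffding's lemma gives
$P(e^{s\zeta})\le e^{s^2|I|/2}$. By Jensen's inequality and \eqref{QP},
\[
s\,Q(\zeta)\le\log Q(e^{s\zeta})\le(4\varepsilon+s^2/2)|I| .
\]
Taking $s=\sqrt\varepsilon$, we obtain
\begin{equation}\label{defect}
Q(\zeta)\le5\sqrt\varepsilon\,|I| .
\end{equation}

\paragraph{Step 4: conclusion.}
Write $\zeta_x=a_x-b_x\sigma_{x+e}$, where $a_x$ and $b_x$ are
$\cF$-measurable. Then $b_x\ge b:=\beta/\cosh^2(2d\beta)>0$. We have
$\mu(\zeta_x)=0$, and $Q=\mu$ on $\cF$. By \eqref{global} and \eqref{Qminus},
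for $x\in I$,
\[
Q(\zeta_x)=\mu\Big(b_x\big[\mu(\sigma_{x+e}\mid\cF)
-Q(\sigma_{x+e}\mid\cF)\big]\Big)\ge b\,\nu(m^+-m^-).
\]
With \eqref{defect}, this gives $\nu(m^+-m^-)\le5\sqrt\varepsilon/b$. Since
$\varepsilon$ is arbitrary and $m^+\ge m^-$, this proves Proposition
\ref{p:half} and Theorem \ref{B}. \qed

\subsection{Proof of Proposition \ref{C}}

Ding, Song and Sun \cite[Theorem 1.1]{DSS} proved the following for a finite
ferromagnetic Ising model with arbitrary external fields, which may be
infinite. The difference between the means of a spin under plus and minus
boundary conditions is at most its value at zero field.

Frozen spins are infinite fields. So, whichever other spins of $B_n$ are
frozen, changing the boundary condition from minus to plus changes the
probability of $\sigma_0=+1$ by at most $\mu_n^+(\sigma_0)$. By monotonicity,
\[
\sup_\omega\big(\gamma_n^+(\omega)-\gamma_n^-(\omega)\big)\le\mu_n^+(\sigma_0),
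\qquad \var_n g\le\mu_n^+(\sigma_0).
\]
For $d=2$ and $\beta=\beta_c$ we have $\mu_n^+(\sigma_0)\le Cn^{-1/8}$
\cite[Section 5.5]{DHN}. By Griffiths' inequality the same bound holds for
$\beta<\beta_c$.

Thus $\gamma^+=\gamma^-$ is a continuous, strictly positive version of the
two-sided conditional probability. This is the Gibbs property; see
\cite[Proposition 2.1]{BC}. Likewise $g$ is continuous and strictly positive.
The martingale argument at the end of Section \ref{s:A} shows that it is a
version of the one-sided conditional probability. \qed

\begin{thebibliography}{99}

\bibitem{Aiz} M.~Aizenman, Geometric analysis of $\varphi^4$ fields and Ising
models, \emph{Comm. Math. Phys.} 86 (1982), 1--48.

\bibitem{ADTW} M.~Aizenman, H.~Duminil-Copin, V.~Tassion and S.~Warzel,
Emergent planarity in two-dimensional Ising models with finite-range
interactions, \emph{Invent. Math.} 216 (2019); arXiv:1801.04960.

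\bibitem{BC} S.~A.~Bethuelsen and D.~Conache, One-sided continuity properties
for the Schonmann projection, \emph{J. Stat. Phys.} 172 (2018);
arXiv:1802.02059.

\bibitem{CCS} J.~T.~Chayes, L.~Chayes and R.~H.~Schonmann, Exponential decay of
connectivities in the two-dimensional Ising model, \emph{J. Stat. Phys.} 49
(1987), 433--445.

\bibitem{DSS} J.~Ding, J.~Song and R.~Sun, A new correlation inequality for
Ising models with external fields, \emph{Probab. Theory Related Fields} 186
(2023); arXiv:2107.09243.

\bibitem{DS} R.~L.~Dobrushin and S.~B.~Shlosman, Gibbsian description of
``non-Gibbsian'' fields, \emph{Uspekhi Mat. Nauk} 52 (1997), no.~2, 45--58.

\bibitem{DHN} H.~Duminil-Copin, C.~Hongler and P.~Nolin, Connection
probabilities and RSW-type bounds for the FK Ising model, \emph{Comm. Pure
Appl. Math.} 64 (2011); arXiv:0912.4253.

\bibitem{vES} A.~van Enter and S.~Shlosman, The Schonmann projection: how
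Gibbsian is it?, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60 (2024),
no.~1; arXiv:2102.10622.

\bibitem{FP} R.~Fern\'andez and C.-E.~Pfister, Global specifications and
nonquasilocality of projections of Gibbs measures, \emph{Ann. Probab.} 25
(1997), 1284--1315.

\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice
Systems}, Cambridge University Press, 2017.

\bibitem{GT} S.~Gallo and D.~Y.~Takahashi, Attractive regular stochastic
chains: perfect simulation and phase transition, \emph{Ergodic Theory Dynam.
Systems} 34 (2014), 1567--1586.

\bibitem{GG} S.~Ganguly and R.~Gheissari, Local and global geometry of the 2D
Ising interface in critical pre-wetting, \emph{Ann. Probab.} 49 (2021);
arXiv:2004.10737.

\bibitem{GBK} J.~Groeneveld, R.~J.~Boel and P.~W.~Kasteleyn,
Correlation-function identities for general planar Ising systems,
\emph{Physica A} 93 (1978), 138--154.

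\bibitem{MRV} C.~Maes, F.~Redig and A.~Van Moffaert, The restriction of the
Ising model to a layer, \emph{J. Stat. Phys.} 96 (1999), 69--107;
arXiv:math/9810094.

\bibitem{MW} B.~M.~McCoy and T.~T.~Wu, \emph{The Two-Dimensional Ising Model},
Harvard University Press, 1973.

\bibitem{Sch} R.~H.~Schonmann, Projections of Gibbs measures may be
non-Gibbsian, \emph{Comm. Math. Phys.} 124 (1989), 1--7.

\end{thebibliography}
\end{document}
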